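\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fz}{\mathfrak{z}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Holomorphic $L^p$-type for sub-Laplacians\\
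by truncation of eigenfunctions\thanks{{\em Keywords:} connected Lie group,
sub-Laplacian, $L^p$-spectral multiplier, F{\o}lner sequence, Krein--Rutman
theorem. {\em Mathematics Subject Classification:} 22E30, 22E27, 43A22.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ludwig, M\"uller and Souaifi that all
sub-Laplacians on a connected Lie group which is non-compact modulo its radical
are of holomorphic $L^p$-type for $1\le p<\infty$, $p\ne2$. We take the
Perron--Frobenius eigenfunction of the heat operator on a compact homogeneous
space, perturb it, truncate it by F{\o}lner sets and apply Montel's theorem.
The Kunze--Stein phenomenon, the principal series on mixed $L^p$-spaces and the
transference of multipliers to quotient groups are not needed. The same
truncation gives the remaining theorem of these authors, on compact extensions
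of exponential solvable groups, and with it the theorem of Hebisch, Ludwig and
M\"uller on whose proof that result was based.
\end{abstract}

\tableofcontents

\section{Introduction}

For the history of the problem we refer to \cite{LM}. We begin with the
definitions and the few facts about the heat kernel that will be used.

Let $G$ be a connected Lie group with left Haar measure $dx$ and modular
function $\Delta_G$. A {\em sub-Laplacian} is an operator $L=-\sum_jX_j^2$,
where the $X_j$ are finitely many right-invariant vector fields generating the
Lie algebra. Its closure in $L^2(G)$ is self-adjoint, with spectrum
$\sigma_2(L)\subset[0,\infty[$. A bounded Borel function $F$ on $\R$ is an
{\em $L^p$-multiplier} if $F(L)$ is bounded on $L^2\cap L^p(G)$ for the
$L^p$-norm. One says that $L$ is of {\em holomorphic $L^p$-type} if some
non-isolated point of $\sigma_2(L)$ has a complex neighborhood $\mathcal U$
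with the following property: each continuous $L^p$-multiplier vanishing at
infinity agrees on $\mathcal U\cap\R$ with a function holomorphic in
$\mathcal U$.

We have $e^{-tL}f=h_t*f$, where the $h_t$ are continuous, strictly positive
probability densities. They are self-adjoint elements of $L^1(G)$ and form a
convolution semigroup and an approximate identity. Put $h:=h_1$. In terms of the
Carnot--Carath\'eodory distance $d$ one has $h(g)\le Ce^{-c\,d(g,e)^2}$, and the
volume of balls grows at most exponentially (see \cite{VSC} for these facts).
If $\omega\ge0$ is continuous and subadditive, i.e.\
$\omega(xy)\le\omega(x)+\omega(y)$, then $\omega\le C(1+d(\cdot,e))$, and so
\begin{equation}\label{moments}
\int_Gh(g)\,e^{\omega(g)}\,dg<\infty .
\end{equation}

That $L^p$-multipliers can be forced to be holomorphic was observed by Clerc and
Stein \cite{CS} for symmetric spaces. For arbitrary sub-Laplacians, Ludwig,
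M\"uller and Souaifi proved the following result \cite[Theorems 1.1 and
1.2]{LMS}.

\begin{thm}\label{thmA}
Let $G$ be a connected Lie group whose quotient by its radical is non-compact,
for instance a non-compact connected semi-simple Lie group. Then all
sub-Laplacians on $G$ are of holomorphic $L^p$-type for $1\le p<\infty$,
$p\ne2$.
\end{thm}

Their strategy, which comes from \cite{CM,LM,HLM} and which we keep, is to
follow an eigenvalue $e^{-\mu(z)}$ of the heat operator through a holomorphic
family of representations and to show that $F\circ\mu$ is holomorphic. For the
latter step, \cite{LMS} produces eigenfunctions which belong to $L^q(G)$, $q>2$.
This is done for semi-simple groups with finite center, by means of a chain of
parabolic subgroups, mixed $L^p$-spaces, Cowling's theorem \cite{Cow} on the
Kunze--Stein phenomenon and Stein's interpolation theorem. A transference
theorem then gives the general case.

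We shall not need any decay of the eigenfunctions. In Section \ref{sec2} we cut
them off along the cosets of an amenable subgroup. After normalization, the
truncated functions are uniformly bounded in $L^{1/\Re z}(G)$, and for
$\Re z=1/2$ they are approximate eigenfunctions in $L^2(G)$. Thus the spectral
theorem applies on one line, and Montel's theorem gives the extension away from
it. In Section \ref{sec3} the eigenfunctions are obtained from the Krein--Rutman
theorem, for all groups in Theorem \ref{thmA} at once. This completes the proof
of that theorem.

Section \ref{sec4} applies the same criterion to the remaining theorem of
\cite{LMS}. Let $S$ be an exponential solvable Lie group with Lie algebra $\fs$,
and let $\fn$ be the nilradical of $\fs$. For $\ell\in\fs^*$ put
$\fs(\ell):=\{X\in\fs:\ell([X,\fs])=0\}$ and
$\fm(\ell):=\fs(\ell)+[\fs,\fs]$, and let $\fm(\ell)^\infty$ be the intersection
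of the descending central series of $\fm(\ell)$. {\em Boidol's condition}
\cite{Boi} is
\begin{equation}\label{B}
\ell|_{\fm(\ell)^\infty}\ne0.\tag{B}
\end{equation}

\begin{thm}\label{thmB}
Let $G=K\ltimes S$, where $K$ is a connected compact Lie group and $S$ is
exponential solvable. Suppose that $\ell\in\fs^*$ satisfies \eqref{B} and that
the orbit $\Omega:=\Ad^*(S)\ell$ restricts to a closed subset $\Omega|_\fn$ of
$\fn^*$. Then all sub-Laplacians on $G$ are of holomorphic $L^p$-type for
$1\le p<\infty$, $p\ne2$.
\end{thm}

This is \cite[Theorem 1.3]{LMS}. The case $K=\{e\}$ is the main theorem of
Hebisch, Ludwig and M\"uller \cite{HLM}. No result of either paper is assumed
below.

\begin{rems}${}$
\begin{itemize}
\item[{\bf (a)}] Truncation by F{\o}lner sets is the device behind the
transference theorems of Coifman and Weiss \cite{CW} and of Anker \cite{Ank},
which are related to the work of Herz. For real $z$, our maps $J_n^z$ are
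essentially the twisted tensor products of \cite[Section 3]{LMS}. The
simplification comes from making the exponent complex, as in Thorin's proof of
the convexity theorem, and applying these maps directly to eigenfunctions.
\item[{\bf (b)}] Perron--Frobenius theory for the principal series is a familiar
tool in the study of random walks; see Bougerol \cite{Bou} and, more recently,
\cite{Kog}. Our proof that the eigenvalue is not constant is Wielandt's
comparison argument for positive matrices.
\item[{\bf (c)}] Section \ref{sec4} follows the plan of \cite{HLM}. The
arguments borrowed from that paper are indicated where they occur.
\end{itemize}
\end{rems}

Throughout, $\Lambda$ denotes the line $\{z\in\C:\Re z=1/2\}$, $q'$ is the
exponent conjugate to $q$, and scalar products are linear in the first variable.

\section{A criterion for holomorphic $L^p$-type}\label{sec2}

\subsection{Preliminaries}

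Let $H$ be a closed {\em amenable} subgroup of $G$ such that the character
\[
\delta(s):=\Delta_H(s)/\Delta_G(s),\qquad s\in H,
\]
is {\em non-trivial}. The latter condition means that $G/H$ carries no invariant
Radon measure. There exist continuous functions $\rho>0$ on $G$ with
$\rho(xs)=\rho(x)\delta(s)$ for $x\in G$, $s\in H$. We fix one. It determines a
Radon measure $m$ on $G/H$ such that
\begin{equation}\label{weil}
\int_Gf(x)\rho(x)\,dx=\int_{G/H}\int_Hf(xs)\,ds\,dm(xH)
\end{equation}
for Borel functions $f\ge0$, where $ds$ is a left Haar measure on $H$ (see
\cite[Section 2.6]{Fol}).

Let $\theta$ be a unitary representation of $H$ on a separable Hilbert space
$V$. For $1\le q<\infty$, let $E^q$ be the space of Borel functions $\xi:G\to V$
with $\xi(xs)=\theta(s)^{-1}\xi(x)$ and
$\|\xi\|_q^q:=\int_{G/H}|\xi|^q\,dm<\infty$, modulo null functions. For Theorem
\ref{thmA} only $V=\C$ and $\theta=1$ are needed, and then $E^q=L^q(G/H)$. For
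$z\in\C$ put
\begin{gather*}
\Pi_z(g)\xi(x):=\Big(\frac{\rho(g^{-1}x)}{\rho(x)}\Big)^{z}\xi(g^{-1}x),\\
T(z)\xi:=\Pi_z(h)\xi=\int_Gh(g)\,\Pi_z(g)\xi\,dg
=\rho^{-z}\,\big(h*(\rho^z\xi)\big).
\end{gather*}
By \eqref{weil}, $\Pi_z$ is isometric on $E^q$ when $\Re z=1/q$. In particular
it is unitary on $E^2$ for $z\in\Lambda$, and $\Pi_{1/2}=\ind_H^G\theta$.

We let functions of $L$ act on $L^2(G,V)$ componentwise. If $F$ is an
$L^p$-multiplier, there is a constant $C_F$ such that
\begin{equation}\label{mult}
\|F(L)f\|_q\le C_F\|f\|_q\quad\text{for } f\in L^2\cap L^q(G,V),\quad
\Big|\frac1q-\frac12\Big|<\Big|\frac1p-\frac12\Big| .
\end{equation}
Indeed, $L$ commutes with complex conjugation, so $F(L)$ is its own transpose.
For $V=\C$, \eqref{mult} thus follows by duality and the Riesz--Thorin theorem.
By the theorem of Marcinkiewicz and Zygmund, a bounded operator on $L^q$ keeps
its norm when applied to Hilbert space valued functions.

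\subsection{Truncation by F{\o}lner sets}

Choose a Borel section $\gamma:G/H\to G$ and an element $s_0\in H$ with
$\delta(s_0)>1$. Multiplying each value of $\gamma$ on the right by a suitable
power of $s_0$, we arrange that $1\le\rho\circ\gamma<\delta(s_0)$. Define
$\tau:G\to H$ by $x=\gamma(xH)\tau(x)$, so that $\tau(xs)=\tau(x)s$.

Since $H$ is amenable and $\sigma$-compact, there are compact sets
$B_n\subset H$ of positive Haar measure $|B_n|$ such that
\begin{equation}\label{folner}
|sB_n\,\triangle\,B_n|\,/\,|B_n|\longrightarrow0\qquad\text{for every }s\in H
\end{equation}
(see \cite{Pier}). Let $\chi_n$ be the indicator function of $\tau^{-1}(B_n)$,
and put
\[
J_n^z\xi:=|B_n|^{-z}\,\chi_n\,\rho^z\,\xi .
\]

\begin{lemma}\label{trunc}${}$
\begin{itemize}
\item[{\bf (i)}] If $\Re z=1/q$, then $J_n^z:E^q\to L^q(G,V)$ is an isometry.
\item[{\bf (ii)}] For each $n$, the $J_n^z$ form an entire family of bounded
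operators from $E^2$ to $L^2(G,V)$.
\item[{\bf (iii)}] If $z\in\Lambda$ and $\xi\in E^2$, then
$\|e^{-L}J_n^z\xi-J_n^zT(z)\xi\|_2\to0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{weil}, because $\int_H\chi_n(xs)\,ds=|B_n|$. Since
$\rho(x)=\rho(\gamma(xH))\,\delta(\tau(x))$, the function $\log\rho$ is bounded
on $\tau^{-1}(B_n)$. This gives (ii), as
$J_n^z=(\rho/|B_n|)^{z-1/2}J_n^{1/2}$.

The difference in (iii) equals $\int_Gh(g)\,r_{n,g}\,dg$, where
$r_{n,g}:=(J_n^z\xi)(g^{-1}\,\cdot)-J_n^z\Pi_z(g)\xi$. We have
\[
r_{n,g}(gx)=|B_n|^{-z}\big(\chi_n(x)-\chi_n(gx)\big)\rho(x)^z\xi(x),
\]
and hence, by left invariance and \eqref{weil},
\[
\|r_{n,g}\|_2^2=\int_{G/H}
\frac{|\tau(gx)\tau(x)^{-1}B_n\,\triangle\,B_n|}{|B_n|}\;|\xi(x)|^2\,dm(xH).
\]
The fraction is at most $2$ and tends to $0$ pointwise, by \eqref{folner}.
Dominated convergence, used first on $G/H$ and then on $G$, shows that
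$\int_Gh(g)\|r_{n,g}\|_2\,dg\to0$.
\end{proof}

\begin{proposition}\label{crit}
Let $D$ be an open disc centered on $\Lambda$, and let
$z\mapsto\lambda(z)\in\C$ and $z\mapsto\xi_z\in E^2\setminus\{0\}$ be
holomorphic on $D$. Assume that
\begin{itemize}
\item[{\bf (a)}] $T(z)\xi_z=\lambda(z)\xi_z$ for $z\in D\cap\Lambda$;
\item[{\bf (b)}] $\lambda$ is not constant;
\item[{\bf (c)}] $\|\xi_z\|_{3/2}$ and $\|\xi_z\|_3$ are bounded on $D$.
\end{itemize}
Then $L$ is of holomorphic $L^p$-type for $1\le p<\infty$, $p\ne2$.
\end{proposition}

\begin{proof}
Let $z\in D\cap\Lambda$. By Lemma \ref{trunc} and (a), the functions
$J_n^z\xi_z$ all have the same non-zero $L^2$-norm, and
$(e^{-L}-\lambda(z))J_n^z\xi_z\to0$ in $L^2$. So $\lambda(z)$ lies in the
spectrum of $e^{-L}$, which is contained in $[0,1]$. Moreover,
\begin{equation}\label{weyl}
\big\|\varphi(e^{-L})J_n^z\xi_z-\varphi(\lambda(z))J_n^z\xi_z\big\|_2
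\longrightarrow0
\end{equation}
for all polynomials $\varphi$, and therefore for all $\varphi\in C([0,1])$.

By (b), there is a point $z_0\in D\cap\Lambda$ with $\lambda(z_0)>0$ and
$\lambda'(z_0)\ne0$. Put $\eta:=\xi_{z_0}$. Choose a disc $D_0\subset D$ about
$z_0$, of radius less than $1/6$ and less than $|1/p-1/2|$, on which
$\langle\xi_z,\eta\rangle\ne0$ and on which $\mu:=-\log\lambda$ (principal
branch) is holomorphic and injective. Then $\mathcal U:=\mu(D_0)$ is open, and
$\mu(D_0\cap\Lambda)$ is an interval contained in $\sigma_2(L)$. Since $\mu$ is
real on $\Lambda$, we have $\mu(1-\bar z)=\overline{\mu(z)}$. By injectivity,
this interval is therefore all of $\mathcal U\cap\R$.

Now let $F$ be a continuous $L^p$-multiplier vanishing at infinity, and put
\[
\Phi_n(z):=\big\langle F(L)J_n^z\xi_z,\;J_n^{1-\bar z}\eta\big\rangle,
\qquad z\in D_0 .
\]
These functions are holomorphic, by Lemma \ref{trunc}\,(ii). If $\Re z=1/q$,
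then $\Re(1-\bar z)=1/q'$, and H\"older's inequality, \eqref{mult} and Lemma
\ref{trunc}\,(i) give
\[
|\Phi_n(z)|\le C_F\,\|\xi_z\|_q\,\|\eta\|_{q'} .
\]
As $3/2<q,q'<3$, the right-hand side is bounded on $D_0$, by (c). By Montel's
theorem, a subsequence of $(\Phi_n)$ converges to a holomorphic function $\Phi$
on $D_0$.

For $z\in D_0\cap\Lambda$ we have $1-\bar z=z$, and $J_n^z$ preserves scalar
products. Applying \eqref{weyl} with $\varphi(r):=F(-\log r)$, $\varphi(0):=0$,
we find that
\[
\Phi(z)=F(\mu(z))\,\langle\xi_z,\eta\rangle,\qquad z\in D_0\cap\Lambda .
\]
Hence $\mu(z)\mapsto\Phi(z)/\langle\xi_z,\eta\rangle$ is a holomorphic function
on $\mathcal U$ which agrees with $F$ on $\mathcal U\cap\R$. The set
$\mathcal U$ does not depend on $F$.
\end{proof}

\section{The case of a non-compact semi-simple quotient}\label{sec3}

\subsection{Compact operators on a compact homogeneous space}

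Let $S$ be the radical of $G$, and suppose that $G/S$ is not compact. The
quotient $G_1$ of $G/S$ by its center is semi-simple with trivial center. It is
non-compact, since by Weyl's theorem a connected covering group of a compact
semi-simple group is compact. Let $G_1=KAN$ be an Iwasawa decomposition, and let
$H$ be the inverse image of $AN$ in $G$. Then $H$ is closed and solvable, hence
amenable, and $G/H=G_1/AN$ is compact. As $G_1$ is unimodular and $AN$ is not,
this space has no invariant measure. We are thus in the setting of Section
\ref{sec2}, and we take $V=\C$, $\theta=1$.

\begin{lemma}\label{compactA}
The $T(z)$, $z\in\C$, form an entire family of compact operators on $C(G/H)$.
\end{lemma}

\begin{proof}
The function
\[
\omega(g):=\max_{xH\in G/H}\big|\log\big(\rho(g^{-1}x)/\rho(x)\big)\big|
\]
is continuous and subadditive, and $\|\Pi_z(g)\|\le e^{|z|\omega(g)}$ on
$C(G/H)$. Expanding in powers of $z$, we get $T(z)=\sum_kz^kT_k$ with
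$\|T_k\|\le\int_Gh\,\omega^k/k!$. By \eqref{moments}, the series converges for
all $z$.

Also by \eqref{moments}, $T(z)$ is a norm limit of operators $\Pi_z(f)$ with $f$
continuous and compactly supported. For such $f$,
\[
\Pi_z(f)\xi(x)=\rho(x)^{-z}\int_Gf(xy)\,\rho(y^{-1})^z\,\xi(y^{-1})\,dy .
\]
For $\|\xi\|_\infty\le1$, these functions are uniformly bounded and
equicontinuous on every compact subset of $G$, in particular on one which
projects onto $G/H$. So $\Pi_z(f)$ is compact, by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

We use the Krein--Rutman theorem in the following form \cite[Theorem 19.3]{Dei}.
Let $M$ be a compact space, and let $T$ be a compact operator on $C(M)$ which
maps every non-zero function $\xi\ge0$ to a strictly positive function. Then the
spectral radius of $T$ is positive, and it is an algebraically simple eigenvalue
with a strictly positive eigenfunction.

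Since $h>0$, this applies to $T(1/2)$. In a holomorphic family of bounded
operators, an isolated algebraically simple eigenvalue and its eigenvector can
locally be continued holomorphically \cite[VII.1.3]{Kato}. So on a disc $D$
about $1/2$ there are bounded holomorphic maps $z\mapsto\lambda(z)\in\C$ and
$z\mapsto\xi_z\in C(G/H)\setminus\{0\}$ with
\[
T(z)\xi_z=\lambda(z)\xi_z,\qquad\lambda(1/2)>0,\qquad\xi_{1/2}>0 .
\]
As $m$ is finite, conditions (a) and (c) of Proposition \ref{crit} hold.

To verify (b), suppose that $\lambda(z)=\lambda(1/2)$ at a point
$z=1/2+it$ of $D\cap\Lambda$. Put $u:=\rho^{1/2}\xi_{1/2}$ and
$v:=c\,\rho^z\xi_z$. Since $|\xi_z|/\xi_{1/2}$ attains its maximum on $G/H$, we
can choose $c\in\C$ so that $|v|\le u$ on $G$ and $v(x_0)=u(x_0)$ for some
$x_0$. The continuous function $w:=u-\Re v\ge0$ satisfies $h*w=\lambda(1/2)w$,
so
\[
\int_Gh(g)\,w(g^{-1}x_0)\,dg=\lambda(1/2)\,w(x_0)=0 .
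\]
Hence $w=0$, and so $v=u$. But $(v/u)(xs)=\delta(s)^{it}(v/u)(x)$ for $s\in H$,
and thus $\delta^{it}\equiv1$. Since $\delta$ is non-trivial, this is false for
small $t\ne0$. So $\lambda$ is not constant, and Proposition \ref{crit} gives
the theorem.\qed

\begin{rem}
The proof also locates points near which the multipliers are holomorphic. Let
$b:=\min\sigma_2(L)$. Schur's test with the positive eigenfunction $u$ gives
$\|e^{-L}\|\le\lambda(1/2)$. As $\lambda(1/2)$ lies in the spectrum of $e^{-L}$,
it equals $e^{-b}$. Any $z_0\in\Lambda\setminus\{1/2\}$ close enough to $1/2$
may be used in the proof of Proposition \ref{crit}. So there is an
$\varepsilon>0$, independent of $p$, such that every point of
$]b,b+\varepsilon[$ has a neighborhood $\mathcal U$ as required.
\end{rem}

\section{The case of a compact extension of an exponential group}\label{sec4}

We now assume the hypotheses of Theorem \ref{thmB}. The following standard facts
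about an exponential group $S$ will be used (see \cite{Ber,LL}).
\begin{itemize}
\item[{\bf (E1)}] The operators $\ad X$, $X\in\fs$, have no non-zero purely
imaginary eigenvalues. The analytic subgroup with Lie algebra $\fh\subset\fs$ is
closed and equals $\exp\fh$. Stabilizers of points of $\fn^*$ are connected.
\item[{\bf (E2)}] The irreducible representation attached to $\ell$ is
$\pi_\ell=\ind_{\exp\fp}^Se^{i\ell\circ\log}$, where $\fp$ is any Vergne
polarization at $\ell$. Every ideal $\fa$ with $\ell([\fa,\fa])=0$ is contained
in such a $\fp$.
\item[{\bf (E3)}] $S$ is of type I, and $\ell\mapsto\pi_\ell$ induces a
homeomorphism of $\fs^*/\Ad^*(S)$ onto $\widehat S$ (Leptin and Ludwig
\cite{LL}).
\end{itemize}

\subsection{A subgroup arising from Boidol's condition}

The next lemma replaces the construction in \cite[Section 5]{HLM}. The use of
minimal ideals to analyze \eqref{B} goes back to Boidol \cite{Boi} and Poguntke
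\cite{Pog}.

\begin{lemma}\label{alg}
There are an ideal $\fa$ of $\fs$ with $\ell([\fa,\fa])=0$ and an element
$X\in\fs(\ell)$ such that $\tr\ad_{\fs/\fh}X\ne0$, where $\fh$ is the subalgebra
$\{Y\in\fs:\ell([Y,\fa])=0\}\supset\fs(\ell)$.
\end{lemma}

\begin{proof}
The largest ideal $\fj$ contained in $\ker\ell$ lies in $\fs(\ell)$. Condition
\eqref{B} passes to $\fs/\fj$, and the conclusion lifts from $\fs/\fj$ to $\fs$.
So we may assume that $\ell$ vanishes on no non-zero ideal.

By \eqref{B}, $\fm(\ell)$ is not nilpotent, so there is an
$X\in\fs(\ell)\setminus\fn$. Then $\ad X$ is not nilpotent. Grade
$\fs=\bigoplus_{t\in\R}\fs_t$ by the real parts of the eigenvalues of $\ad X$.
We have $[\fs_r,\fs_t]\subset\fs_{r+t}$, every $\ad X$-invariant subspace is
graded, and $\fs\ne\fs_0$ by (E1). For $t\ne0$, the space $\fs_t=[X,\fs_t]$ lies
in $[\fs,\fs]\cap\ker\ell$.

Let $\fb$ be the largest ideal of $\fs$ contained in $\fs_0$, and let $\fc$ be
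minimal among the ideals strictly containing $\fb$. Then
$\fw:=\fc\cap\fs_r\ne0$ for some $r\ne0$. By Lie's theorem, $[\fs,\fs]$
annihilates the irreducible module $\fc/\fb$. Hence, for $t\ne0$,
\[
[\fs_t,\fb]\subset\fb\cap\fs_t=0,\qquad[\fs_t,\fw]\subset\fb\cap\fs_{r+t}.
\]
Put $\fz:=[\fs_{-r},\fw]\subset\fb$ and $\fa:=\fw+\fz$. Then
\[
[\fs_0,\fa]\subset\fa,\qquad[\fs_{-r},\fa]=\fz,\qquad
[\fs_t,\fa]=0\quad\text{for }t\ne0,-r .
\]
So $\fa$ is an ideal. It is abelian: the case $t=r$ gives $[\fw,\fa]=0$, and
$\fz$ commutes with $\fs_{-r}$ and $\fw$, hence with $\fz$. Since
$\ell(\fa)\ne0$ and $\ell(\fw)=0$, we have $\ell(\fz)\ne0$, that is,
$\fs_{-r}\not\subset\fh$. On the other hand, $\fs_t\subset\fh$ for $t\ne0,-r$.
Therefore
\[
\tr\ad_{\fs/\fh}X=-r\,\dim\big(\fs_{-r}/(\fs_{-r}\cap\fh)\big)\ne0 .\qedhere
\]
\end{proof}

We apply Section \ref{sec2} to the closed solvable subgroup $H:=\exp\fh$. Since
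$\Delta_G|_S=\Delta_S$, we have $\delta(\exp Y)=e^{\tr\ad_{\fs/\fh}Y}$ for
$Y\in\fh$. The linear form in the exponent vanishes on $\fh\cap\fn$, so it
extends to a form $\nu\in\fs^*$ with
\[
\nu|_\fn=0,\qquad\nu(X)\ne0 .
\]
In particular, $\delta$ is non-trivial. Derivations of $\fs$ take their values
in $\fn$, so $\nu$ is fixed by the connected group $G$. Hence
\[
\rho(k\exp Y):=e^{\nu(Y)},\qquad k\in K,\ Y\in\fs,
\]
is a character of $G$ extending $\delta$. This is our choice of $\rho$.

A Vergne polarization $\fp\supset\fa$ is contained in $\fh$, and we take
$\theta:=\ind_{\exp\fp}^He^{i\ell\circ\log}$. By induction in stages,
$\Pi:=\Pi_{1/2}\simeq\ind_S^G\pi_\ell$. As $\rho$ is a character,
\begin{equation}\label{Tz}
T(z)=\Pi_{1/q}\big(\rho^{1/q-z}h\big),\qquad1\le q<\infty .
\end{equation}
By \eqref{moments}, the $T(z)$ therefore form an entire family of bounded
operators on each $E^q$.

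\subsection{Compactness and decay of the induced operators}

\begin{lemma}\label{compactB}
For every $f\in L^1(G)$, the operator $\Pi(f)$ is compact, and
$\|\Pi(\rho^{it}f)\|\to0$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
We first treat $\pi_\ell$, by the argument of \cite[Theorem 2.2]{HLM}. Let
$S_1=\exp\fs^{(1)}$ be the stabilizer of $\ell|_\fn$. For $Y\in\fs^{(1)}$, the
form $\ad^*(Y)\ell$ vanishes on $\fn\supset[\fs,\fs]$, and so
$\exp Y\cdot\ell=\ell+\ad^*(Y)\ell$. Thus $S_1\cdot\ell=\ell+Z$, where
$Z:=\ad^*(\fs^{(1)})\ell$ is a linear space of forms vanishing at $X$.

Suppose that $\ell_n+t_n\nu\to\ell'$, where $\ell_n\in\Omega$ and $t_n\in\R$.
The orbit $\Omega|_\fn$ is closed, hence homeomorphic to $S/S_1$. So there is a
convergent sequence $x_n\to x$ in $S$ with $x_n^{-1}\cdot\ell_n\in\ell+Z$. We
have
\[
x_n^{-1}\cdot\ell_n+t_n\nu\longrightarrow x^{-1}\cdot\ell' .
\]
Evaluation at $X$ shows that $(t_n)$ has a finite limit $t$. Then
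$x^{-1}\cdot\ell'-t\nu\in\ell+Z$, so $\ell'\in\Omega+t\nu$. It follows that
$\Omega$ is closed, and that the orbits $\Omega+t\nu$ have no cluster point in
the orbit space as $|t|\to\infty$.

Let $\psi\in L^1(S)$. For a group of type I, $\pi(\psi)$ is compact whenever
$\pi$ is a closed point of the dual. Moreover, the sets
$\{\pi\in\widehat S:\|\pi(\psi)\|\ge\varepsilon\}$, $\varepsilon>0$, are
quasi-compact (see \cite[Chapters 3 and 4]{Dix}). Since
$\rho^{it}\otimes\pi_\ell\simeq\pi_{\ell+t\nu}$, we conclude from (E3) that
\begin{equation}\label{RL}
\pi_\ell(\psi)\text{ is compact},\qquad
\lim_{|t|\to\infty}\|\pi_\ell(\rho^{it}\psi)\|=0 .
\end{equation}
The limit is uniform for $\psi$ in a compact subset of $L^1(S)$, because
$\|\pi_\ell(\rho^{it}\psi)\|\le\|\psi\|_1$.

To pass to $G$, we may assume by density that $f(ks)=\phi(k)\psi(s)$, with
$\phi\in C(K)$ and $\psi\in L^1(S)$. Put $\psi^k(s):=\psi(ksk^{-1})$. This
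depends continuously on $k$ as an element of $L^1(S)$. Realize $\Pi$ on
$L^2(K,\mathcal H)$, where $\mathcal H$ is the space of $\pi_\ell$. Then
$\Pi(f)$ is multiplication by $k\mapsto\pi_\ell(\psi^k)$, followed by
convolution with $\phi$. By \eqref{RL}, this function of $k$ is a uniform limit
of finite sums $\sum_ja_j(k)C_j$ with $a_j\in C(K)$ and $C_j$ compact. As
convolution with $\phi$ is compact on $L^2(K)$, the operator $\Pi(f)$ is
compact. Finally,
\[
\|\Pi(\rho^{it}f)\|\le\|\phi\|_1\,
\sup_{k\in K}\|\pi_\ell(\rho^{it}\psi^k)\|\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

For $z\in\Lambda$, the operators $\Pi_z(h_t)$ form a self-adjoint semigroup on
$E^2$ which tends strongly to the identity as $t\to0$. So $T(z)$ is positive and
non-zero. By \eqref{Tz} and Lemma \ref{compactB} it is compact, and its norm
tends to $0$ at both ends of $\Lambda$. Among the points of $\Lambda$ at which
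$\|T(z)\|$ is maximal, let $z_0$ be the one with the largest imaginary part.

We use Rellich's theorem \cite[II.6 and VII.3]{Kato}: if a holomorphic family of
bounded operators is self-adjoint along a line, then an isolated eigenvalue of
finite multiplicity at a point of that line lies on a holomorphic branch of
eigenvalues with holomorphic non-zero eigenvectors. This gives $\lambda(z)$ and
$\xi_z\in E^2\setminus\{0\}$ on a disc $D$ about $z_0$, with
\[
T(z)\xi_z=\lambda(z)\xi_z,\qquad\lambda(z_0)=\|T(z_0)\|>0 .
\]
For $z\in D\cap\Lambda$ above $z_0$ we have
$|\lambda(z)|\le\|T(z)\|<\lambda(z_0)$. So conditions (a) and (b) of Proposition
\ref{crit} hold.

For (c) we use Krasnoselskii's method of approximation, as in
\cite[Section 4.1]{HLM}. Identify $E^q$ with $L^q(G/H,V)$ by
$\xi\mapsto\xi\circ\gamma$. Consider the operators
\[
Q\xi:=\sum_{j=1}^N\frac{1_{M_j}}{m(M_j)}\int_{M_j}P\xi\,dm,
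\]
where the $M_j\subset G/H$ are disjoint sets of finite positive measure and $P$
is an orthogonal projection of finite rank in $V$. Each $Q$ is a contraction on
every $E^q$ and is bounded from $E^2$ to $E^q$. A suitable sequence of such
operators tends strongly to the identity on $E^2$. Along this sequence, the norm
of $(I-Q)T(z_0)$ tends to $0$ on $E^2$, by compactness, and stays bounded on
$E^1$ and $E^4$. By the Riesz--Thorin theorem it also tends to $0$ on $E^{3/2}$
and $E^3$. We can thus fix $Q$, and then shrink $D$, so that $\|\xi_z\|_2$ is
bounded on $D$ and
\[
R(z):=\lambda(z)^{-1}(I-Q)T(z)
\]
has norm at most $1/2$ on $E^{3/2}$, $E^2$ and $E^3$ for all $z\in D$. The
eigenvalue equation gives $(I-R(z))\xi_z=Q\xi_z$. Hence
$\xi_z=\sum_{k\ge0}R(z)^kQ\xi_z$, and
\[
\|\xi_z\|_q\le2\|Q\xi_z\|_q\le C\|\xi_z\|_2,\qquad q=3/2,\ 3 .
\]
This proves (c), and Proposition \ref{crit} gives the theorem.\qed

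\begin{thebibliography}{99}

\bibitem{Ank} J.-Ph.~Anker, \emph{Applications de la $p$-induction en analyse
harmonique}, Comment. Math. Helv. \textbf{58} (1983), 622--645.

\bibitem{Ber} P.~Bernat, N.~Conze et al., \emph{Repr\'esentations des groupes de
Lie r\'esolubles}, Dunod, Paris, 1972.

\bibitem{Boi} J.~Boidol, \emph{$*$-regularity of exponential Lie groups},
Invent. Math. \textbf{56} (1980), 231--238.

\bibitem{Bou} P.~Bougerol, \emph{Th\'eor\`eme central limite local sur certains
groupes de Lie}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{14} (1981), 403--432.

\bibitem{CM} M.~Christ and D.~M\"uller, \emph{On $L^p$ spectral multipliers for
a solvable Lie group}, Geom. Funct. Anal. \textbf{6} (1996), 860--876.

\bibitem{CS} J.-L.~Clerc and E.~M.~Stein, \emph{$L^p$-multipliers for noncompact
symmetric spaces}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 3911--3912.

\bibitem{CW} R.~R.~Coifman and G.~Weiss, \emph{Transference methods in
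analysis}, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., 1977.

\bibitem{Cow} M.~Cowling, \emph{The Kunze--Stein phenomenon}, Ann. of Math. (2)
\textbf{107} (1978), 209--234.

\bibitem{Dei} K.~Deimling, \emph{Nonlinear functional analysis}, Springer,
Berlin, 1985.

\bibitem{Dix} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, Amsterdam, 1977.

\bibitem{Fol} G.~B.~Folland, \emph{A course in abstract harmonic analysis}, CRC
Press, Boca Raton, 1995.

\bibitem{HLM} W.~Hebisch, J.~Ludwig and D.~M\"uller, \emph{Sub-Laplacians of
holomorphic $L^p$-type on exponential solvable groups}, J. London Math. Soc. (2)
\textbf{72} (2005), 364--390. Numbering as in arXiv:math/0307051.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd
ed., Springer, Berlin, 1976.

\bibitem{Kog} C.~Kogler, \emph{Local limit theorem for random walks on symmetric
spaces}, arXiv:2211.11128.

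\bibitem{LL} H.~Leptin and J.~Ludwig, \emph{Unitary representation theory of
exponential Lie groups}, de Gruyter, Berlin, 1994.

\bibitem{LM} J.~Ludwig and D.~M\"uller, \emph{Sub-Laplacians of holomorphic
$L^p$-type on rank one $AN$-groups and related solvable groups}, J. Funct. Anal.
\textbf{170} (2000), 366--427.

\bibitem{LMS} J.~Ludwig, D.~M\"uller and S.~Souaifi, \emph{Holomorphic
$L^p$-type for sub-Laplacians on connected Lie groups}, arXiv:math/0403520
(2004).

\bibitem{Pier} J.-P.~Pier, \emph{Amenable locally compact groups}, Wiley, New
York, 1984.

\bibitem{Pog} D.~Poguntke, \emph{Algebraically irreducible representations of
$L^1$-algebras of exponential Lie groups}, Duke Math. J. \textbf{50} (1983),
1077--1106.

\bibitem{VSC} N.~Th.~Varopoulos, L.~Saloff-Coste and T.~Coulhon, \emph{Analysis
and geometry on groups}, Cambridge Univ. Press, 1992.

\end{thebibliography}

\end{document}
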